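\documentclass[11pt]{amsproc}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Locally irregular decompositions for moderate degrees]
{Decomposability of graphs of moderate degree into $4$ and into $3$ locally irregular subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is locally irregular if none of its edges joins two vertices of equal degree. Przyby{\l}o proved that $d$-regular graphs with $d\geq 54000$ decompose into $4$ locally irregular subgraphs. Decompositions into $3$ such subgraphs were known to exist for $d$-regular graphs with $d\geq 10^7$ and for graphs of minimum degree at least $10^{10}$. We lower all three thresholds. We prove that $4$ subgraphs suffice for every $d$-regular graph with $d\geq 16$ or $d=14$, and that $3$ subgraphs suffice for every graph, regular or not, of minimum degree at least $762$. The first proof combines maximum cuts with Eulerian orientations. The second rests on a new lemma on degree constrained subgraphs and is deterministic.
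\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are finite and simple. Such a graph has two vertices of the same degree as soon as it has two vertices at all, but these need not be adjacent. A graph is called \emph{locally irregular} if the ends of each of its edges have different degrees. A \emph{decomposition} of $G=(V,E)$ into $k$ locally irregular subgraphs is a colouring of $E$ with $k$ colours in which every colour class forms a locally irregular graph.

Such decompositions were introduced by Baudon, Bensmail, Przyby{\l}o and Wo\'zniak~\cite{BBPW}. They were motivated by the 1--2--3 Conjecture of Karo\'nski, {\L}uczak and Thomason~\cite{KLT}, now a theorem of Keusch~\cite{Keusch3}. The connected graphs with no locally irregular decomposition form an explicit family $\mathfrak{T}'$, determined in~\cite{BBPW}, whose members have maximum degree at most $3$. For all other graphs the following was proposed.

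\begin{conjecture}[\cite{BBPW}]\label{Conj3}
Three locally irregular subgraphs suffice to decompose any connected graph outside $\mathfrak{T}'$.
\end{conjecture}

No degree condition can reduce three to two. Indeed, in a $2$-colouring of the edges of a complete graph some two vertices have the same degree in the first colour, and hence also in the second. Conjecture~\ref{Conj3} is known to hold when the degrees are very large.

\begin{theorem}[\cite{BBPW,P16}]\label{Old3}
A graph decomposes into $3$ locally irregular subgraphs if it is $d$-regular with $d\geq 10^7$, or if its minimum degree is at least $10^{10}$.
\end{theorem}

For arbitrary connected graphs outside $\mathfrak{T}'$, Bensmail, Merker and Thomassen~\cite{BMT} obtained the first constant bound, $328$. Lu\v{z}ar, Przyby{\l}o and Sot\'ak~\cite{LPS} reduced it to $220$, and to $4$ for subcubic graphs. Recently Lintzmayer, Mota, Sambinelli and dos Santos~\cite{LMSS} brought the general bound down to $18$.

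Sedlar and \v{S}krekovski~\cite{SS} found a small graph which requires $4$ subgraphs. It is the only known counterexample to Conjecture~\ref{Conj3}, and it led them to a weaker statement.

\begin{conjecture}[\cite{SS}]\label{Conj4}
Four locally irregular subgraphs suffice to decompose any connected graph outside $\mathfrak{T}'$.
\end{conjecture}

Przyby{\l}o showed that the fourth subgraph permits a much smaller threshold in the regular case.

\begin{theorem}[\cite{P24}]\label{Old4}
If $d\geq 54000$, then every $d$-regular graph decomposes into $4$ locally irregular subgraphs.
\end{theorem}

To our knowledge, the thresholds in Theorems~\ref{Old3} and~\ref{Old4} have not been lowered since. We prove the following two results.

\begin{theorem}\label{Main4}
If $d\geq 16$ or $d=14$, then every $d$-regular graph decomposes into $4$ locally irregular subgraphs.
\end{theorem}

\begin{theorem}\label{Main3}
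Every graph of minimum degree at least $762$ decomposes into $3$ locally irregular subgraphs.
\end{theorem}

Theorem~\ref{Main4} leaves only eleven degrees for which Conjecture~\ref{Conj4} remains to be verified for regular graphs. Theorem~\ref{Main3} strengthens Theorem~\ref{Old4} in three ways: it uses the optimal number of subgraphs, it does not require regularity, and its threshold is smaller. It also improves both parts of Theorem~\ref{Old3}.

Several of our ingredients have predecessors. Routing flow through a maximum cut, in order to separate the ends of the edges outside the cut, is an idea of Keusch~\cite{Keusch4}. Maximum cuts with several parts, together with orientations of the uncut edges, are used for locally irregular decompositions in~\cite{LMSS}. Prescribing the residues of degrees by means of vertex labels comes from~\cite{BBPW,P16,P24}. Our lemma on degree constrained subgraphs combines a variant of the algorithm of Kalkowski, Karo\'nski and Pfender~\cite{KKP} with a rounding lemma of Alon and Wei~\cite{AW}.

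Section~\ref{SecOutline} sketches both arguments and Section~\ref{SecTools} collects the tools. Theorems~\ref{Main4} and~\ref{Main3} are proved in Sections~\ref{SecFour} and~\ref{SecThree}, which are independent of each other. We close with a few remarks.

\section{Outline of the main ideas}\label{SecOutline}

Consider Theorem~\ref{Main4} for $d=2k$. We partition the vertices into four classes, choose an Eulerian orientation, and colour each edge with the class of its tail. A vertex then has degree at least $k$ in the colour of its own class. If its $k$ incoming edges do not all come from one class, then its degree in every other colour is less than $k$. This rules out conflicts on edges between different classes. An edge inside a class causes no conflict if its ends have different indegrees within that class.

We secure these two conditions in separate steps. A random bipartition $V=P\cup Q$ gives each vertex two neighbours on either side. In a suitably balanced orientation, each vertex therefore receives an edge from either side. We then split $P$ and $Q$ by maximum cuts. This guarantees that \emph{every} orientation of the edges inside the four classes extends to a balanced orientation, so we may start from one in which neighbours have different indegrees. For odd $d$ we first set aside a matching, which is later directed from $P$ to $Q$.

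For Theorem~\ref{Main3}, each vertex receives one of $21^2$ labels. The label confines its degrees in the three colours to short intervals modulo $42$. For many edges the intervals of the two ends are disjoint in all three colours. Such edges may take any colour, and we use them to steer the degrees into the prescribed intervals. As the modulus is constant, some adjacent vertices may have to share a label. We separate their degrees by about a nonzero multiple of $42$. Lemma~\ref{Windows} performs both tasks at once.

\section{Tools}\label{SecTools}

For a graph or a set of edges $F$, we write $d_F(v)$ for the number of its edges at $v$. If $F$ is oriented, then $d^+_F(v)$ and $d^-_F(v)$ denote the outdegree and the indegree of $v$. An orientation is \emph{Eulerian} if these are equal at every vertex. By $\partial X$ we denote the set of edges with exactly one end in $X$.

We use the following form of the Lov\'asz Local Lemma.

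\begin{theorem}[\textbf{Lov\'asz Local Lemma}]\label{LLL}
Let $\mathcal{A}$ be a finite family of events, each determined by a subset of a fixed set of independent random variables. For $A\in\mathcal{A}$, let $\Gamma(A)$ consist of $A$ and all events of $\mathcal{A}$ sharing a variable with $A$. If $\sum_{B\in\Gamma(A)}\mathbb{P}(B)\leq 1/e$ for every $A\in\mathcal{A}$, then with positive probability no event of $\mathcal{A}$ occurs.
\end{theorem}

This follows from the general form~\cite[Lemma 5.1.1]{AS} with $x_A=e\mathbb{P}(A)/(1+e\mathbb{P}(A))$, since
$$x_A\prod_{B\in\Gamma(A)\smallsetminus\{A\}}(1-x_B)=\frac{e\,\mathbb{P}(A)}{\prod_{B\in\Gamma(A)}(1+e\,\mathbb{P}(B))}\geq \mathbb{P}(A).$$

The next three lemmas are known, and we include their short proofs. The first is due to Ye~\cite{Ye}.

\begin{lemma}\label{Matching}
Every $d$-regular graph $G$ with $d\geq 1$ has a matching such that no two uncovered vertices are adjacent or have a common neighbour.
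\end{lemma}

\begin{proof}
By the Gallai--Edmonds theorem, in the form of~\cite[Theorem 2.2.3]{Diestel}, there is a set $X$ of vertices with two properties. Each component of $G-X$ has a perfect matching after the deletion of any one of its vertices, and $X$ can be matched to distinct components of $G-X$.

Call a component $C$ \emph{heavy} if $|\partial C|\geq d$. Any $j$ heavy components have at least $j$ neighbours in $X$, so by Hall's theorem the heavy components can be matched to distinct vertices of $X$. In a bipartite graph, if a subset of one side and a subset of the other can each be covered by a matching, then one matching covers both~\cite{MD}. Hence $X$ can be matched to distinct components so that every heavy component is used. Extend this matching to cover all vertices of the used components.

Let $C$ be an unused component, so that $|\partial C|<d$. Then $|C|>d$, as otherwise $|\partial C|\geq |C|(d+1-|C|)\geq d$. Thus some vertex of $C$ has all its neighbours in $C$. Leave this vertex uncovered and match the rest of $C$. The closed neighbourhoods of the uncovered vertices now lie in distinct components.
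\end{proof}

The second lemma is a weighted form of the fact that every graph has an orientation in which neighbours have different indegrees, see~\cite{BGP}. The same extremal argument appears in~\cite{LMSS}.

\begin{lemma}\label{Proper}
For every graph $(V,I)$ and every $\gamma:V\to\mathbb{R}$ there is an orientation of $I$ such that the numbers $b(v)=\gamma(v)+d^-_I(v)$ satisfy $|b(u)-b(v)|\geq 1$ for all $uv\in I$.
\end{lemma}

\begin{proof}
Take an orientation maximizing $\sum_v b(v)^2$. Reversing an edge directed from $u$ to $v$ changes this sum by $2(b(u)-b(v)+1)$. Hence $b(v)\geq b(u)+1$.
\end{proof}

The third lemma is a special case of the theorem of Ford and Fulkerson~\cite{FF} on mixed Eulerian graphs.

\begin{lemma}\label{Euler}
Let $G$ be a graph with all degrees even, and let $I$ be a set of its edges such that $|I\cap\partial X|\leq |\partial X|/2$ for every set $X$ of vertices. Then every orientation of $I$ extends to an Eulerian orientation of $G$.
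\end{lemma}

\begin{proof}
Take an extension minimizing $\sum_v|\beta(v)|$, where $\beta(v)=d^+_G(v)-d^-_G(v)$. The numbers $\beta(v)$ are even and sum to $0$. Suppose that $\beta(v)>0$ for some $v$, and let $X$ be the set of vertices reachable from $v$ by directed paths with no edge in $I$. No $w\in X$ has $\beta(w)<0$, since reversing such a path from $v$ to $w$ would give a better extension. Thus $\sum_{w\in X}\beta(w)>0$, so more than half of the edges of $\partial X$ are directed out of $X$. All of these edges belong to $I$, a contradiction.
\end{proof}

We also need the rounding lemma of Alon and Wei~\cite[Lemma 4.1]{AW}.

\begin{lemma}\label{Rounding}
For every graph $G=(V,E)$ and every $z:E\to[0,1]$ there is a set $H\subseteq E$ such that for each $v\in V$,
$$\sum_{e\ni v}z(e)-1<d_H(v)\leq\sum_{e\ni v}z(e)+1.$$
\end{lemma}

The proofs in~\cite{P16,P24} use the following consequence of a theorem of Addario-Berry, Dalal, McDiarmid, Reed and Thomason~\cite{ADMRT}. If all degrees are at least $6\lambda$, then the degrees of a subgraph can be prescribed modulo $\lambda$, up to an error of $1$. Our last tool needs only half of this degree, and it can in addition keep chosen pairs of vertices apart.

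\begin{lemma}\label{Windows}
Let $(V,F)$ be a graph whose vertices are linearly ordered, and let $\lambda\geq 2$ be an integer. For each $v\in V$ let $s(v)$ and $t(v)$ be integers, and let $B(v)$ be a set of vertices preceding $v$. Suppose that
$$d_F(v)\geq 3\lambda\bigl(|B(v)|+1\bigr)-3\qquad\text{for every } v\in V.$$
Then there are a set $H\subseteq F$ and integers $a(v)$ such that for every $v\in V$:
\begin{itemize}
\item[(i)] $s(v)+d_H(v)\in\{a(v),a(v)+1\}$;
\item[(ii)] $a(v)\equiv t(v)\pmod{\lambda}$;
\item[(iii)] $a(v)\neq a(u)$ for all $u\in B(v)$.
\end{itemize}
\end{lemma}

\begin{proof}
For an integer $a$ let $J_a=\{3a,3a+1,3a+2\}$. We construct weights $w:F\to\{0,1,2,3\}$, starting from $w\equiv 1$, and write
$$\sigma(v)=3s(v)+\sum_{e\ni v}w(e)$$
for the current sum at $v$. We process the vertices in order. At the step of $v$ we alter only weights of edges at $v$, and we fix $a(v)$ satisfying (ii) and (iii). From then on we maintain $\sigma(v)\in J_{a(v)}$.

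Consider the step of $v$. An edge from $v$ to a later vertex still has weight $1$, and we allow it the weights $1$ and $2$. An edge from $v$ to an earlier vertex $u$ has weight $1$ or $2$. At least one of the changes $+1$, $-1$ of this weight keeps $\sigma(u)$ in $J_{a(u)}$. We select one such change, and allow the edge either to undergo it or to keep its weight.

Each edge at $v$ thus has two consecutive allowed weights in $\{0,1,2,3\}$. They can be chosen independently, because different edges lead to different neighbours. Put $n=|B(v)|+1$. The attainable values of $\sigma(v)$ form an interval of $d_F(v)+1\geq 3\lambda n-2$ integers. The set $J_a$ meets this interval exactly when $3a$ lies in the interval extended by two integers to the left. The extended interval has at least $3\lambda n$ elements, so at least $n$ of them are congruent to $3t(v)$ modulo $3\lambda$. Hence $J_a$ can be reached for at least $n$ values $a\equiv t(v)\pmod\lambda$. One of these differs from $a(u)$ for all $u\in B(v)$. We take it as $a(v)$ and choose the weights at $v$ so that $\sigma(v)\in J_{a(v)}$.

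After the last step, apply Lemma~\ref{Rounding} with $z=w/3$. As $a(v)\leq\sigma(v)/3\leq a(v)+2/3$, the resulting set $H$ satisfies
$$a(v)-1<s(v)+d_H(v)\leq a(v)+\frac53,$$
which gives (i).
\end{proof}

\section{Proof of Theorem~\ref{Main4}}\label{SecFour}

\subsection{A matching and a random bipartition}

Let $G=(V,E)$ be $d$-regular, and write $d=2k+\varepsilon$ with $\varepsilon\in\{0,1\}$. The assumption on $d$ says that $k\geq 7+\varepsilon$.

If $\varepsilon=0$, put $M=\emptyset$ and $U=\emptyset$. If $\varepsilon=1$, let $M$ be a matching given by Lemma~\ref{Matching}, and let $U$ be the set of vertices it leaves uncovered. In both cases $U$ is independent and every vertex has at most one neighbour in $U$. In the graph
$$G'=(V,E\smallsetminus M)$$
the vertices outside $U$ have degree $2k$, and those in $U$ have degree $2k+1$.

\begin{claim}\label{Sides}
There is a partition $V=P\cup Q$ such that:
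\begin{itemize}
\item[(i)] $U\subseteq Q$, and every edge of $M$ joins $P$ to $Q$;
\item[(ii)] every vertex outside $U$ has, in $G'$, at most $2k-2$ neighbours in $P$ and at most $2k-2$ in $Q$;
\item[(iii)] every vertex of $U$ has at most $2k$ neighbours in $P$ and at most $2k-2$ in $Q$.
\end{itemize}
\end{claim}

\begin{proof}
If $\varepsilon=0$, place each vertex in $P$ or in $Q$ by an independent fair coin toss. If $\varepsilon=1$, place $U$ in $Q$, and for each edge of $M$ toss an independent fair coin to decide which end goes to $P$ and which to $Q$. Then (i) holds. Let $A_v$ be the event that the condition on $v$ in (ii) or (iii) fails. It is determined by the coins that place the neighbours of $v$ in $G'$. Put
$$p=\frac{4k+2}{4^k},\qquad p'=\frac{2k^2+3k+3}{2\cdot 4^k},$$
and note that $p\leq p'$.

Suppose first that $\varepsilon=0$. Then $\mathbb{P}(A_v)=p$. Each event involves $2k$ coins and each coin is involved in $2k$ events, so
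$$\sum_{B\in\Gamma(A_v)}\mathbb{P}(B)\leq\frac{4k^2(4k+2)}{4^k}\leq\frac{5880}{16384}<0.36<\frac1e.$$
Here we used that the second expression decreases for $k\geq 7$.

Suppose now that $\varepsilon=1$. For a given $v$, let $m$ be the number of edges of $M$ with both ends in $N_{G'}(v)$.

Let $v\notin U$. The event $A_v$ is invariant under exchanging the two sides. Hence, if $v$ has a (necessarily unique) neighbour in $U$, then $\mathbb{P}(A_v)$ is the same as if that neighbour were placed by a fair coin of its own. We may therefore treat the number of neighbours of $v$ in $P$ as $m+\mathrm{Bin}(2k-2m,1/2)$. So $\mathbb{P}(A_v)$ equals $p$ for $m=0$, equals $8/4^k$ for $m=1$, and is $0$ for $m\geq2$. Thus $\mathbb{P}(A_v)\leq p$.

Let $v\in U$. The number of its neighbours in $P$ is distributed as $m+\mathrm{Bin}(2k+1-2m,1/2)$, and $A_v$ says that this number is at most $2$ or equals $2k+1$. For $m=0,1,2$, the value of $2^{2k+1}\mathbb{P}(A_v)$ is respectively $2k^2+3k+3$, $8k$ and $16$, and for $m\geq 3$ it is $0$. Thus $\mathbb{P}(A_v)\leq p'$.

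Each coin places two vertices. Each of these has $2k$ neighbours in $G'$, at most one of them in $U$. The probabilities of the events involving a given coin therefore sum to at most $2((2k-1)p+p')=(18k^2+3k-1)/4^k$. Every event involves at most $2k+1$ coins, so
$$\sum_{B\in\Gamma(A_v)}\mathbb{P}(B)\leq\frac{(2k+1)(18k^2+3k-1)}{4^k}\leq\frac{19975}{65536}<0.31<\frac1e,$$
since the second expression decreases for $k\geq 8$.

In both cases the claim follows from Theorem~\ref{LLL}.
\end{proof}

\subsection{Four vertex classes and an orientation}

Fix $P$ and $Q$ as in Claim~\ref{Sides}. Let $E_0$ be the set of edges of $G$ with both ends in $P$ or both ends in $Q$. Let $E_1$ be the set of edges of $G'$ between $P$ and $Q$. Then $E$ is the disjoint union of $E_0$, $E_1$ and $M$. Choose partitions
$$P=V_1\cup V_2,\qquad Q=V_3\cup V_4$$
for which the set $I$ of edges having both ends in the same class $V_i$ is as small as possible. Note that $I\subseteq E_0$, and that for every $X\subseteq V$,
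\begin{equation}\label{CutCondition}
|I\cap\partial X|\leq|(E_0\smallsetminus I)\cap\partial X|.
\end{equation}
Indeed, move every vertex of $X$ to the other class on its side. The edges counted on the left leave $I$, those counted on the right enter $I$, and no other edge is affected.

Orient $I$ by Lemma~\ref{Proper} with $\gamma(v)=d_{G'}(v)/2$. Writing
$$b(v)=\frac{d_{G'}(v)}{2}+d^-_I(v),$$
we have
\begin{equation}\label{Gap}
|b(u)-b(v)|\geq1\qquad\text{for every } uv\in I.
\end{equation}

\begin{claim}\label{Balanced}
The orientation of $I$ extends to an orientation of $G'$ such that $|d^+_F(v)-d^-_F(v)|\leq1$ for every $v\in V$ and every $F\in\{E_0,E_1,E_0\cup E_1\}$.
\end{claim}

\begin{proof}
We define an auxiliary graph $G^*$. It has two copies $v_0,v_1$ of each $v\in V$, and one further vertex $\omega$. For $j=0,1$ and each $uv\in E_j$ it has the edge $u_jv_j$. If $d_{E_0}(v)$ and $d_{E_1}(v)$ are both odd, we add the edge $v_0v_1$. If $d_{E_j}(v)$ is odd for exactly one $j$, we add the edge $v_j\omega$. All vertices other than $\omega$ now have even degree, and hence so does $\omega$.

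Let $Y$ be a set of vertices of $G^*$. By~\eqref{CutCondition} applied to $X=\{v:v_0\in Y\}$, the copies of the edges of $I$ make up at most half of $\partial Y$. By Lemma~\ref{Euler}, their orientation extends to an Eulerian orientation of $G^*$. Give each edge of $G'$ the direction of its copy.

Each $v_j$ meets at most one added edge, which proves the claim for $E_0$ and $E_1$. At most one added edge has exactly one end in $\{v_0,v_1\}$, which proves it for $E_0\cup E_1$.
\end{proof}

Orient $G'$ as in Claim~\ref{Balanced}, and direct every edge of $M$ from $P$ to $Q$. For $i=1,2,3,4$, let $G_i$ be the spanning subgraph of $G$ formed by the edges whose tail lies in $V_i$. These four graphs decompose $G$.

\subsection{Absence of degree conflicts}

For $v\in V_i$, the edges of $G_i$ at $v$ are the edges leaving $v$ and the edges of $I$ entering $v$. Thus
$$d_{G_i}(v)=d^+_{G'}(v)+d^+_M(v)+d^-_I(v).$$
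By Claim~\ref{Balanced}, $d^+_{G'}(v)=k$ for $v\notin U$, and $d^+_{G'}(v)\in\{k,k+1\}$ for $v\in U$. By Claim~\ref{Sides}(i), $d^+_M(v)=\varepsilon$ for $v\in P$, and $d^+_M(v)=0$ for $v\in Q$. Hence, for $v\in V_i$,
\begin{equation}\label{Own}
d_{G_i}(v)=
\begin{cases}
b(v)+\varepsilon & \text{if } v\in P,\\
b(v) & \text{if } v\in Q\smallsetminus U,\\
b(v)\pm\frac12 & \text{if } v\in U.
\end{cases}
\end{equation}
In particular, this degree is at least $k+\varepsilon$ if $v\in P$, and at least $k$ if $v\in Q$.

Next we count the edges entering an arbitrary vertex $v$. The edges of $G'$ between $v$ and a given side are exactly its edges in $E_0$ or exactly its edges in $E_1$. If there are $n$ of them, then by Claim~\ref{Balanced} at most $\lceil n/2\rceil$ enter $v$. By Claim~\ref{Sides}, a vertex outside $U$ therefore receives at most $k-1$ edges of $G'$ from either side. It also receives at most $\varepsilon$ edges of $M$, and these come from $P$. A vertex of $U$ exists only if $\varepsilon=1$, and it receives at most $k$ edges from $P$ and at most $k-1$ from $Q$. So in all cases,
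\begin{equation}\label{Foreign}
\text{$v$ receives at most $k+\varepsilon-1$ edges from $P$ and at most $k-1$ from $Q$.}
\end{equation}

Now consider an edge of $G_i$, directed from $u\in V_i$ to $v$.

If $v\notin V_i$, then every edge of $G_i$ at $v$ enters $v$ from $V_i$. By~\eqref{Own} and~\eqref{Foreign}, we have $d_{G_i}(v)<k+\varepsilon\leq d_{G_i}(u)$ for $i=1,2$, and $d_{G_i}(v)<k\leq d_{G_i}(u)$ for $i=3,4$.

If $v\in V_i$, then $uv\in I$. The vertices $u$ and $v$ lie on the same side, and at most one of them is in $U$. By~\eqref{Gap} and~\eqref{Own}, $|d_{G_i}(u)-d_{G_i}(v)|\geq 1/2$.

Thus each $G_i$ is locally irregular, and Theorem~\ref{Main4} is proved. \qed

\section{Proof of Theorem~\ref{Main3}}\label{SecThree}

\subsection{Labels and distinguished sets of edges}

Let $G=(V,E)$ have minimum degree at least $762$, and write $d(v)=d_G(v)$. We give each vertex $v$ a \emph{label} $(x_1(v),x_2(v))\in\{0,1,\ldots,20\}^2$. The label defines three sets of residues modulo $42$:
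\begin{align*}
L_1(v)&=\{2x_1(v),\,2x_1(v)+1\},\\
L_2(v)&=\{2x_2(v),\,2x_2(v)+1\},\\
L_3(v)&=\{d(v)-2x_1(v)-2x_2(v)-j:\ j=0,1,2\}.
\end{align*}
A labelling partitions $E$ into three sets:
\begin{itemize}
\item the set $F$ of \emph{free} edges $uv$, for which $L_c(u)\cap L_c(v)=\emptyset$ for all $c\in\{1,2,3\}$;
\item the set $T$ of \emph{twin} edges, whose ends have the same label;
\item the set $S$ of all remaining edges.
\end{itemize}
Fix a labelling which minimizes $|E\smallsetminus F|+126\,|T|$.

\begin{claim}\label{ManyFree}
For every $v\in V$ we have $d_F(v)\geq 374+126\,d_T(v)$.
\end{claim}

\begin{proof}
Keep all other labels fixed, and let the label of $v$ run over its $441$ values. Let $u$ be a neighbour of $v$. Exactly one value makes $uv$ a twin edge. We count the values for which $uv$ is not free.

The sets $L_c(u)$ and $L_c(v)$ meet for some $c\in\{1,2\}$ exactly when the two labels agree in some coordinate. This happens for $41$ values.

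The sets $L_3(u)$ and $L_3(v)$ meet exactly when $2(x_1(v)+x_2(v))$ is one of five consecutive residues modulo $42$. At most three of these are even, so $x_1(v)+x_2(v)$ must be one of at most three residues modulo $21$. Each such residue is realized by $21$ labels. Two of these were counted already, unless the residue is that of $x_1(u)+x_2(u)$, in which case one was.

Altogether, $uv$ fails to be free for at most $41+19+19+20=99$ values. By minimality, the contribution of the edges at $v$ to $|E\smallsetminus F|+126\,|T|$ is at most its average over the $441$ values. That is,
$$d(v)-d_F(v)+126\,d_T(v)\leq\frac{99+126}{441}\,d(v)=\frac{25}{49}\,d(v).$$
Hence the integer $d_F(v)-126\,d_T(v)$ is at least $\frac{24}{49}\cdot762>373$.
\end{proof}

\subsection{A decomposition of $G$ into three subgraphs}

Fix a linear order of $V$. We first colour the edges which are not free.
\begin{itemize}
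\item[$(1^\circ)$] The ends of an edge $uv\in S$ have different labels. We give it a colour $c\in\{1,2\}$ such that $x_c(u)\neq x_c(v)$.
\item[$(2^\circ)$] For each vertex $v$, we colour the twin edges joining $v$ to earlier vertices with $1$ and $2$, as evenly as possible.
\end{itemize}
For $c=1,2$, let $s_c(v)$ be the number of edges at $v$ which have received colour $c$ so far. Let $B_c(v)$ be the set of earlier vertices joined to $v$ by a twin edge of colour $c$. By $(2^\circ)$, $|B_c(v)|\leq(d_T(v)+1)/2$.

Lemma~\ref{Rounding} with $z\equiv1/2$ gives a partition $F=F_1\cup F_2$ such that $d_{F_c}(v)\geq d_F(v)/2-1$ for all $v\in V$ and $c=1,2$. By Claim~\ref{ManyFree},
$$d_{F_c}(v)\geq186+63\,d_T(v)=126\left(\frac{d_T(v)+1}{2}+1\right)-3\geq3\cdot42\,\bigl(|B_c(v)|+1\bigr)-3.$$
For each $c\in\{1,2\}$ we may therefore apply Lemma~\ref{Windows} to $(V,F_c)$ with $\lambda=42$, $s=s_c$, $t=2x_c$ and $B=B_c$. We obtain a set $H_c\subseteq F_c$ and integers $a_c(v)$, and complete the colouring as follows.
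\begin{itemize}
\item[$(3^\circ)$] The edges of $H_1$ get colour $1$, the edges of $H_2$ get colour $2$, and all other free edges get colour $3$.
\end{itemize}
Let $G_c$ be the spanning subgraph formed by the edges of colour $c$.

\subsection{Absence of degree conflicts}

For $c=1,2$ and every $v\in V$, Lemma~\ref{Windows} gives
\begin{equation}\label{FinalDegrees}
d_{G_c}(v)\in\{a_c(v),a_c(v)+1\},\qquad a_c(v)\equiv2x_c(v)\pmod{42}.
\end{equation}
Since $d_{G_3}(v)=d(v)-d_{G_1}(v)-d_{G_2}(v)$, the residue of $d_{G_c}(v)$ modulo $42$ belongs to $L_c(v)$ for all three colours $c$.

Let $uv$ be an edge of colour $c$, where $u$ precedes $v$. If $uv\in F\cup S$, then $L_c(u)\cap L_c(v)=\emptyset$, by the definition of $F$ or by $(1^\circ)$. Hence $d_{G_c}(u)\neq d_{G_c}(v)$.

If $uv\in T$, then $c\in\{1,2\}$ and $u\in B_c(v)$. The integers $a_c(u)$ and $a_c(v)$ are congruent modulo $42$, and they are distinct by Lemma~\ref{Windows}(iii). By~\eqref{FinalDegrees}, $|d_{G_c}(u)-d_{G_c}(v)|\geq41$.

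Thus $G_1$, $G_2$ and $G_3$ are locally irregular, and Theorem~\ref{Main3} is proved. \qed

\section{Final remarks}

By Theorem~\ref{Main4} and the result of~\cite{LPS} on subcubic graphs, Conjecture~\ref{Conj4} holds for $d$-regular graphs except possibly when $4\leq d\leq13$ or $d=15$. We have not settled these cases.

The lower bound on $d$ was used only to prove Claim~\ref{Sides}. In particular, a regular graph of any even degree decomposes into $4$ locally irregular subgraphs if its vertices can be split into two sets so that each vertex has at least two neighbours in both. A sharper existence result for such partitions might dispose of some of the remaining degrees. It cannot dispose of all of them, since $K_5$ has no such partition.

We do not expect the constant $762$ to be close to the truth. Conjecture~\ref{Conj3} has no known counterexample of minimum degree at least $3$.

\end{document}
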